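\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\hat{\widehat}
\def\tilde{\widetilde}
\def\bar{\overline}

\begin{document}

\title{\Large\bf A short proof of the convergence of parameter sensitivities\\ for multiscale stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stochastic reaction network with widely separated time-scales can often be replaced by a reduced model in which the fast reactions are averaged out. A theorem of Gupta and Khammash says that the parameter sensitivities of the network converge to those of the reduced model. We give a short proof, for countable state spaces and polynomially growing propensities and outputs. It rests on one identity, which compares two transition functions through their fast semigroups and which also holds for the reduced model. Dominated convergence in this identity yields the averaging limit, the existence of the sensitivities and their convergence. We also show by an example that the theorem, as originally stated, lacks a hypothesis on how the fast dynamics depends on the parameter. We supply one, and prove that it holds automatically for finite state spaces and for mass-action kinetics with positive rate constants. No bound on mixing times is assumed.
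\end{abstract}

\section{Introduction}\label{sec:intro}

When molecules are few, a chemical reaction network is usually modelled as a continuous time Markov chain. The derivative of an expected output with respect to a parameter, called its \emph{sensitivity}, measures how much a prediction depends on that parameter. Sensitivities are mostly estimated by simulation, which is costly if some reactions fire far more often than others. A common remedy is to put the fast reactions in equilibrium and simulate the resulting \emph{reduced} model, an approximation justified by Kang and Kurtz \cite{KK}. To use it for sensitivities, one must know that it survives differentiation.

Consider $d$ species and $K$ reactions. In state $x\in\N_0^d$, reaction $k$ fires at rate $N^{\beta_k}\lambda_k(x,\theta)$ and moves the state to $x+\zeta_k$. Here $\theta$ is a real parameter and $N$ is large. Let $X^N_\theta$ be this process, observed on the time-scale of the reduced dynamics $\hat X_\theta$. The main result of Gupta and Khammash \cite[Theorem 3.2]{GK} is the relation
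\begin{align}\label{eq:main}
\lim_{N\to\infty}\frac{\partial}{\partial\theta}\E\left(f(X^N_\theta(t))\right)=\frac{\partial}{\partial\theta}\E\left(f_\theta(\hat X_\theta(t))\right),\qquad t>0,
\end{align}
where $f_\theta$ is the average of the output $f$ under the fast equilibrium. Their proof studies occupation times through systems of wave equations, builds an auxiliary Markov process, couples two copies of it, and compares the outcome with an earlier formula for sensitivities. We know of no other proof. Hashemi et al.\ \cite{HNPV} obtain their finite-state version by invoking \cite{GK}, and the companion paper \cite{GK2} treats piecewise deterministic limits, again by coupling.

The aim of this paper is to derive \eqref{eq:main} directly from the Kolmogorov equations. Let $P$ be the transition function of the network, $T$ that of the fast reactions alone, and $B$ the generator of the other reactions. Variation of constants gives
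\begin{align}\label{eq:voc}
P=T+T*BP=T+PB*T,
\end{align}
where $*$ is convolution in time. The reduced model satisfies the \emph{same} equations, with $T$ replaced by the projection onto the fast equilibria. For any two solutions of \eqref{eq:voc}, one line of algebra expresses $\tilde P-P$ through $\tilde T-T$ and $\tilde B-B$. The large fast rates do not appear in that expression, so we can pass to the limit in it. What remains is a statement about a single finite ergodic chain.

The tools are classical. Perturbation of semigroups by variation of constants goes back to Phillips \cite{Phillips}, and its use for averaging is standard; see \cite{Kurtz,KT,Bob}. Our identity is a time-domain form of the second resolvent identity, and the matrix description of the reduced model is that of \cite{YZ,HNPV}. The point made here is that one identity handles the parameter and the time-scale together.

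The statement in \cite{GK} needs a correction. Its assumptions do not control how the dependence of the fast dynamics on $\theta$ grows with the slow variables. In Section \ref{sec:example} we give a network which satisfies all of them, and for which the left side of \eqref{eq:main} is $-\infty$ while the right side is $0$. We therefore add a polynomial bound, part (D) of Assumption \ref{ass}. A bound of this kind is used in the original proof. It is no restriction for finite state spaces or for mass-action kinetics with positive rate constants (Proposition \ref{prop:suff}).

Section \ref{sec:model} describes the reduced model. Section \ref{sec:main} states the theorem and compares its assumptions with those of \cite{GK}. The whole proof is in Section \ref{sec:proofs}, and it uses no result from \cite{GK} or \cite{KK}. Section \ref{sec:example} contains the example. The Appendix proves Proposition \ref{prop:suff} and is not needed for the theorem. All references to statements in \cite{GK} are to the arXiv version.

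\section*{Notation}

We write $\N$ and $\N_0$ for the positive and the nonnegative integers, $\bar 1_d$ for the vector of ones in $\R^d$, and $\|\cdot\|$ for the $1$-norm. The maximum norm of a complex vector and the largest absolute row sum of a finite matrix are both denoted by $\|\cdot\|_\infty$. Generators are regarded as matrices acting on functions. A finite chain is \emph{ergodic} if its law converges to the same distribution from every initial state. The parameter value of interest is $\theta$, nearby values are called $\xi$, and a dot denotes the entrywise derivative in $\xi$ at $\xi=\theta$.

\section{Model reduction for multiscale networks}\label{sec:model}

We follow the setting of \cite[Section 2]{GK}. The initial state $x_0$ is fixed, and the state space is
\[
\cS=\N_0^d\cap\Big\{x_0+\sum_{k=1}^K\eta_k\zeta_k:\ \eta_1,\dots,\eta_K\in\N_0\Big\}.
\]
The propensity $\lambda_k(x,\xi)$ is nonnegative and vanishes if $x+\zeta_k\notin\N_0^d$. Reaction $k$ has the generator
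\[
L_{k,\xi}\,g(x)=\lambda_k(x,\xi)\left(g(x+\zeta_k)-g(x)\right).
\]

Let $\gamma_1=-\max_k\beta_k$ and $\Gamma_1=\{k:\beta_k=-\gamma_1\}$. Let $\Pi_2$ be the orthogonal projection onto the span of the nonnegative vectors that are orthogonal to every $\zeta_k$ with $k\in\Gamma_1$. The second time-scale is $\gamma_2=-\max\{\beta_k:\Pi_2\zeta_k\neq0\}$; if there is no such $k$, any $\gamma_2>\gamma_1$ may be taken. Put
\[
\Gamma_2=\{k:\beta_k+\gamma_2=0\}\qquad\text{and}\qquad\Gamma_f=\{k:\beta_k+\gamma_2>0\}.
\]
The reactions in $\Gamma_f$ are called \emph{fast}. We use only three facts about this construction: $\Gamma_1\subset\Gamma_f$, the matrix $\Pi_2$ is rational, and $\Pi_2\zeta_k=0$ for $k\in\Gamma_f$.

The process $X^N_\xi$ starts at $x_0$ and has generator $\sum_kN^{\beta_k+\gamma_2}L_{k,\xi}=F^N_\xi+B^N_\xi$, where
\[
F^N_\xi=\sum_{k\in\Gamma_f}N^{\beta_k+\gamma_2}L_{k,\xi}\qquad\text{and}\qquad B^N_\xi=\sum_{k\notin\Gamma_f}N^{\beta_k+\gamma_2}L_{k,\xi}.
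\]
Its transition function is denoted by $P^N_\xi(s)$. Fast reactions preserve each \emph{fibre} $\cS_v=\{x\in\cS:\Pi_2x=v\}$, which is the set $v+\mathbb{H}_v$ of \cite{GK}. The fibres will be finite, so the fast semigroup
\[
T^N_\xi(s)=\exp(sF^N_\xi)
\]
is a block-diagonal matrix with finite blocks.

Let $\mathbb{C}^v_\xi$ be the block of $\sum_{k\in\Gamma_1}L_{k,\xi}$ on $\cS_v$. It will be ergodic, with stationary distribution $\pi^v_\xi$. Define the averages
\[
\hat\lambda_k(v,\xi)=\sum_{x\in\cS_v}\lambda_k(x,\xi)\pi^v_\xi(x)\qquad\text{and}\qquad f_\xi(v)=\sum_{x\in\cS_v}f(x)\pi^v_\xi(x).
\]
The reduced process $\hat X_\xi$ lives on $\Pi_2\cS$, starts at $\Pi_2x_0$, and has generator
\[
\hat A_\xi\, g(v)=\sum_{k\in\Gamma_2}\hat\lambda_k(v,\xi)\left(g(v+\Pi_2\zeta_k)-g(v)\right).
\]

Growth is measured by the weight $w(x)=a+\langle\bar 1_d,\Pi_2x\rangle$. We suppose throughout that the constant $a$ can be chosen so that, for some $c>0$,
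\begin{align}\label{eq:weight}
w(x)\geq1+c\|\Pi_2x\|\quad\text{for all }x\in\cS.
\end{align}
This is so if $\Pi_2\cS\subset[0,\infty)^d$, or if $\cS$ is finite. A function on $\cS$ is \emph{polynomially growing} if its absolute value is at most $Cw^r$ for some $C,r\geq0$. By \eqref{eq:weight}, this is polynomial growth with respect to $\Pi_2$ in the sense of \cite{GK}.

\section{The Main Result}\label{sec:main}

Fix the parameter value $\theta$ and an observation time $t>0$.

\begin{assumption}\label{ass}
There are a bounded open interval $U\ni\theta$ and constants $C,r\geq0$ such that the following hold for all $\xi\in U$ and $x\in\cS$.
\begin{itemize}
\item[(A)] Every fibre $\cS_v$ is finite, and $\mathbb{C}^v_\xi$ is ergodic.
\item[(B)] Every $\lambda_k(x,\cdot)$ is differentiable at $\theta$. For $k\notin\Gamma_f$,
\[
\lambda_k(x,\theta)\leq Cw(x)^r\qquad\text{and}\qquad|\lambda_k(x,\xi)-\lambda_k(x,\theta)|\leq Cw(x)^r|\xi-\theta|.
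\]
\item[(C)] If $\langle\bar 1_d,\Pi_2\zeta_k\rangle>0$, then $\lambda_k(x,\xi)\leq Cw(x)$.
\item[(D)] For all $N\in\N$ and $s\in(0,t]$,
\[
\sum_{y\in\cS}\left|T^N_\xi(s;x,y)-T^N_\theta(s;x,y)\right|\leq Cw(x)^r|\xi-\theta|.
\]
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm}
Let Assumption \ref{ass} hold, and let $f:\cS\to\R$ be polynomially growing. Then the derivatives in \eqref{eq:main} exist, and
\[
\lim_{N\to\infty}\frac{\partial}{\partial\theta}\E\left(f(X^N_\theta(t))\right)=\frac{\partial}{\partial\theta}\E\left(f_\theta(\hat X_\theta(t))\right).
\]
\end{theorem}

\subsection{Comparison with the original assumptions}

Parts (A)--(C) come from \cite[Assumption 3.1]{GK}. In particular, Taylor's formula gives the Lipschitz bound in (B) from the bounds on two derivatives assumed there. We make three conventions explicit.
\begin{itemize}
\item The assumptions are read as holding near $\theta$, with uniform constants.
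\item Condition \eqref{eq:weight} replaces the nonnegativity of the projected state, which the moment estimate \cite[Lemma A.1]{GK} requires.
\item The proof in \cite{GK} is written for networks whose reactions all lie in $\Gamma_1\cup\Gamma_2$ (see Remark 4.8 there). We allow other reactions, and treat the slower ones like those in $\Gamma_2$.
\end{itemize}
We do not need second derivatives, a bound on $|\cS_v|$, or the conditions in \cite{GK} on the growth of the total population.

Part (D) is the added hypothesis, and Section \ref{sec:example} shows that it cannot be omitted. The proof in \cite{GK} establishes limits on each fibre (Lemma 4.15 there) and then takes them inside expectations over the fibres. This step needs control of the parameter derivatives of the fast dynamics, uniformly in $N$. A polynomial bound of this type is asserted in Section 4.3 of that paper, but it does not follow from the stated assumptions.

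\subsection{Networks for which part (D) is automatic}

Part (D) is trivial when the parameter does not enter the fast reactions. The next proposition covers the other standard situations.

\begin{proposition}\label{prop:suff}
Let parts (A) and (B) of Assumption \ref{ass} hold. Then part (D) holds in each of the following cases.
\begin{itemize}
\item[(i)] The state space $\cS$ is finite.
\item[(ii)] The map $x\mapsto|\cS_{\Pi_2x}|$ is polynomially growing, and the fast propensities are differentiable on $U$ with
\begin{align}\label{eq:relative}
|\partial_\xi\lambda_k(x,\xi)|\leq Cw(x)^r\lambda_k(x,\xi)\quad\text{for all }k\in\Gamma_f,\ x\in\cS,\ \xi\in U.
\end{align}
\end{itemize}
\end{proposition}

The bound on the fibres in (ii) is among the assumptions of \cite{GK}. Condition \eqref{eq:relative} holds on a small interval $U$ whenever $\lambda_k(x,\xi)=\kappa_k(\xi)b_k(x)$, with $\kappa_k$ continuously differentiable and positive at $\theta$. This includes mass-action kinetics. For these networks Theorem \ref{thm} thus needs no added hypothesis, however slowly the fast dynamics mixes on large fibres.

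\section{Proofs}\label{sec:proofs}

Section \ref{sec:finite} deals with one finite chain, and Section \ref{sec:kernels} records dominated convergence in a convenient form. In Section \ref{sec:infty} we make the reduced model the member $N=\infty$ of the family $P^N_\xi$. The theorem follows in Section \ref{sec:proofthm}. Assumption \ref{ass} is in force throughout.

\subsection{Finite Markov chains at large times}\label{sec:finite}

\begin{lemma}\label{lem:finite}
Let $Q_0$ generate a finite ergodic chain. In the space of complex matrices with zero row sums, there is an open ball around $Q_0$ on which the maps $Q\mapsto e^{uQ}$, $u\geq0$, and their differentials are uniformly bounded. As $u\to\infty$, they converge uniformly on this ball to a holomorphic map $\Phi$ and to its differential.
\end{lemma}

\begin{proof}
The matrix $\Phi_0=\lim_{u\to\infty}e^{uQ_0}$ has equal rows, so $Q\Phi_0=0$ whenever $Q$ has zero row sums. Choose $u_0>0$ and a ball around $Q_0$ on which $E(Q)=e^{u_0Q}-\Phi_0$ satisfies $\|E(Q)\|_\infty\leq1/2$. Since $e^{u_0Q}Q=Qe^{u_0Q}=QE(Q)$, induction gives $Qe^{nu_0Q}=QE(Q)^n$. Hence $\|Qe^{uQ}\|_\infty=O(2^{-u/u_0})$ uniformly on the ball. So the holomorphic maps $e^{uQ}=I+\int_0^uQe^{sQ}ds$ are uniformly bounded and converge uniformly. Cauchy's estimates give the same for their differentials on the ball of half the radius.
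\end{proof}

\subsection{Tame kernels}\label{sec:kernels}

A \emph{kernel} is a matrix $G(s)=(G(s;x,y))_{x,y\in\cS}$ depending measurably on $s\in(0,t]$. It may be constant in $s$. For $p\in\N$ put
\[
|G|_p(s,x)=\sum_{y\in\cS}|G(s;x,y)|\,w(y)^p.
\]
Call a family of kernels \emph{tame} if for each $p$ there are $C$ and $q\in\N$ such that $|G|_p(s,x)\leq Cw(x)^q$ for all its members and all $s,x$. We write $G_n\to G$ if these kernels form a tame family and $|G_n-G|_p(s,x)\to0$ for all $p,s,x$. Limits as $\xi\to\theta$ are taken along arbitrary sequences.

Kernels can be multiplied in two ways:
\[
(GH)(s)=G(s)H(s)\qquad\text{and}\qquad(G*H)(s)=\int_0^sG(s-u)H(u)\,du.
\]
In formulas, the first product is carried out before the second.

\begin{lemma}\label{lem:kernels}
Let $\circ$ denote either product.
\begin{itemize}
\item[(A)] If $\{G_n\}$ and $\{H_n\}$ are tame, so is $\{G_n\circ H_n\}$. For tame kernels, convolution is associative, and $GB*H=G*BH$ if $B$ is constant in time.
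\item[(B)] If $G_n\to0$, and $\{H_n\}$ and $H$ are tame, then $G_n\circ H_n\to0$ and $H\circ G_n\to0$.
\item[(C)] If $G_n\to G$ and $H_n\to H$, then $G_n\circ H_n\to G\circ H$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|H|_p\leq Cw^q$, then for all $s,u,x$,
\[
\sum_z\left|(G(s)H(u))(x,z)\right|w(z)^p\leq\sum_y|G(s;x,y)|\,|H|_p(u,y)\leq C|G|_q(s,x).
\]
With Fubini's theorem, this gives (A). For the first product, the two claims in (B) follow from the last bound and from dominated convergence in the middle sum, respectively. For convolution, apply dominated convergence in time as well. Part (C) follows from (B), because $G_n\circ H_n-G\circ H=(G_n-G)\circ H_n+G\circ(H_n-H)$.
\end{proof}

Call a kernel \emph{local} if, for each $x$, its row $x$ vanishes outside the fibre of $x$ and the points $x+\zeta_k$. This set is finite, and on it $w$ is at most a fixed multiple of $w(x)$. So a family of local kernels is tame as soon as its absolute row sums have a common polynomial bound. For such a family, entrywise convergence implies convergence in the sense above.

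\subsection{The reduced model as the case $N=\infty$}\label{sec:infty}

For $x\in\cS$ and $v\in\Pi_2\cS$, set $J(x,v)=1$ and $M_\xi(v,x)=\pi^v_\xi(x)$ if $x\in\cS_v$, and set both to $0$ otherwise. With $\hat P_\xi$ the transition function of $\hat X_\xi$, define
\[
T^\infty_\xi=JM_\xi,\qquad B^\infty_\xi=\sum_{k\in\Gamma_2}L_{k,\xi},\qquad P^\infty_\xi(s)=J\hat P_\xi(s)M_\xi.
\]
The definitions in Section \ref{sec:model} say that $\hat A_\xi=M_\xi B^\infty_\xi J$ and $f_\xi=M_\xi f$. Thus
\begin{align}\label{eq:outputs}
\E\left(f(X^N_\xi(t))\right)=P^N_\xi(t)f(x_0)\qquad\text{and}\qquad\E\left(f_\xi(\hat X_\xi(t))\right)=P^\infty_\xi(t)f(x_0).
\end{align}

\begin{lemma}\label{lem:voc}
The chains $X^N_\xi$ and $\hat X_\xi$ do not explode. The kernels $P^N_\xi,T^N_\xi,B^N_\xi$, with $N\in\N\cup\{\infty\}$ and $\xi\in U$, form a tame family, and each such triple satisfies \eqref{eq:voc}.
\end{lemma}

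\begin{proof}
We drop the indices. The kernels $T$ and $B$ are local. The former is stochastic and the latter has polynomially bounded rates by Assumption \ref{ass}(B), so they are tame.

Since $w$ is constant on fibres, $Fw^p=0$. Assumption \ref{ass}(C) gives $Bw^p\leq c_pw^p$, with $c_p\geq0$ independent of $N$ and $\xi$. Averaging this inequality gives $\hat Aw^p\leq c_pw^p$, where $w$ is viewed as a function on $\Pi_2\cS$. The sets $\{w\leq R\}$ are finite, by \eqref{eq:weight}, the rationality of $\Pi_2$ and the finiteness of the fibres. Let $X$ be either chain, started at any state $x$, and let $\tau$ be its exit time from $\{w\leq R\}$. Dynkin's formula and Gronwall's inequality give $\E(w(X(s\wedge\tau))^p)\leq e^{c_ps}w(x)^p$. Letting $R\to\infty$ excludes explosion and shows that $|P|_p(s,x)\leq e^{c_ps}w(x)^p$.

Both chains satisfy the backward and forward Kolmogorov equations entrywise \cite[Section 2.8]{Norris}. For finite $N$ these read $\frac{d}{du}P=(F+B)P=P(F+B)$, and so
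\[
\frac{d}{du}\,T(s-u)P(u)=T(s-u)BP(u),\qquad\frac{d}{du}\,P(u)T(s-u)=P(u)BT(s-u).
\]
All sums here are finite, because $T,F,B$ have finitely many nonzero entries in each row and column. Integration over $[0,s]$ gives \eqref{eq:voc}. For $N=\infty$ we have
\[
\hat P(s)=I+\int_0^sMBJ\hat P(u)\,du=I+\int_0^s\hat P(u)MBJ\,du.
\]
Multiplying by $J$ on the left and by $M$ on the right gives \eqref{eq:voc}.
\end{proof}

\begin{lemma}\label{lem:limits}
\begin{itemize}
\item[(A)] For each $N\in\N\cup\{\infty\}$, the derivatives $\dot T^N$ and $\dot B^N$ exist, and as $\xi\to\theta$,
\[
\frac{T^N_\xi-T^N_\theta}{\xi-\theta}\to\dot T^N\qquad\text{and}\qquad\frac{B^N_\xi-B^N_\theta}{\xi-\theta}\to\dot B^N.
\]
\item[(B)] As $N\to\infty$, we have $T^N_\theta\to T^\infty_\theta$, $B^N_\theta\to B^\infty_\theta$, $\dot T^N\to\dot T^\infty$ and $\dot B^N\to\dot B^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
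All these kernels are local, so we need only entrywise limits and bounds on row sums. For $B$, both are immediate from Assumption \ref{ass}(B).

Fix $s>0$ and a fibre $\cS_v$. The block of $T^N_\xi(s)$ on this fibre is $\exp(u_NQ^N_\xi)$, where $u_N=sN^{\gamma_2-\gamma_1}\to\infty$ and $Q^N_\xi$ is the block of $\sum_{k\in\Gamma_f}N^{\beta_k+\gamma_1}L_{k,\xi}$. In particular $\dot T^N$ exists for finite $N$. Clearly $Q^N_\xi\to\mathbb{C}^v_\xi$ and $\dot Q^N\to\dot{\mathbb{C}}^v$.

Lemma \ref{lem:finite} with $Q_0=\mathbb{C}^v_\xi$ shows that $T^N_\xi(s)$ tends to $T^\infty_\xi$ entrywise, for each $\xi\in U$. Now take $Q_0=\mathbb{C}^v_\theta$. For $\xi$ near $\theta$ the block of $T^\infty_\xi$ is $\Phi(\mathbb{C}^v_\xi)$. The chain rule and the convergence of the differentials show that $\dot T^\infty$ exists and is the entrywise limit of $\dot T^N(s)$.

Finally, Assumption \ref{ass}(D) extends to $N=\infty$ by the limit just proved. It bounds the absolute row sums of the difference quotients, and hence of $\dot T^N$, by $Cw^r$ for every $N$.
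\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proofthm}

Let $\delta$ be a formal unit for convolution, so that $(\delta+G)*H$ means $H+G*H$. Take any two triples $(P,T,B)$ and $(\tilde P,\tilde T,\tilde B)$ from Lemma \ref{lem:voc}. By \eqref{eq:voc},
\[
(\delta+PB)*T=P\qquad\text{and}\qquad\tilde T*(\delta+\tilde B\tilde P)=\tilde P.
\]
Therefore $(\delta+PB)*(\tilde T-T)*(\delta+\tilde B\tilde P)$ equals $(\delta+PB)*\tilde P-P*(\delta+\tilde B\tilde P)$. Rearranging gives the identity on which the proof rests:
\begin{align}\label{eq:key}
\tilde P-P=(\delta+PB)*(\tilde T-T)*(\delta+\tilde B\tilde P)+P*(\tilde B-B)\tilde P.
\end{align}

Hold the first triple fixed. If $\tilde T\to T$ and $\tilde B\to B$, then \eqref{eq:key} and Lemma \ref{lem:kernels}(B) give $\tilde P\to P$. By Lemma \ref{lem:limits} this applies in two ways:
\begin{align}
P^N_\xi&\to P^N_\theta\quad\text{as }\xi\to\theta,\text{ for each }N\in\N\cup\{\infty\},\label{eq:cont}\\
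P^N_\theta&\to P^\infty_\theta\quad\text{as }N\to\infty.\label{eq:avg}
\end{align}

Next apply \eqref{eq:key} to the triples with indices $(N,\theta)$ and $(N,\xi)$, divide by $\xi-\theta$, and let $\xi\to\theta$. By \eqref{eq:cont} and Lemmas \ref{lem:limits}(A) and \ref{lem:kernels}(C), for each $N\in\N\cup\{\infty\}$,
\begin{align}\label{eq:deriv}
\frac{P^N_\xi-P^N_\theta}{\xi-\theta}\to\dot P^N=(\delta+P^N_\theta B^N_\theta)*\dot T^N*(\delta+B^N_\theta P^N_\theta)+P^N_\theta*\dot B^NP^N_\theta.
\end{align}
As $N\to\infty$, each kernel on the right converges to its counterpart for $N=\infty$, by \eqref{eq:avg} and Lemma \ref{lem:limits}(B). Hence $\dot P^N\to\dot P^\infty$.

Since $|f|\leq Cw^p$ for some $p$, convergence $G_n\to G$ implies $G_n(t)f(x_0)\to G(t)f(x_0)$. So by \eqref{eq:outputs} and \eqref{eq:deriv}, the two derivatives in the theorem exist and equal $\dot P^N(t)f(x_0)$ and $\dot P^\infty(t)f(x_0)$. The first converges to the second. \hfill$\Box$

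\begin{remark}
The output may depend on the parameter, as in \cite[Remark 3.3]{GK}. Suppose that each $f(x,\cdot)$ is differentiable at $\theta$, and that $f(\cdot,\theta)$ and the difference quotients at $\theta$ have a common polynomial bound. The sensitivity then gains the term $P^N_\theta(t)\dot f(x_0)$, which converges by \eqref{eq:avg}.
\end{remark}

\section{An Example Where the Limit Fails}\label{sec:example}

We now show that \eqref{eq:main} can fail without part (D) of Assumption \ref{ass}. Let
\[
\epsilon_n=2^{-n^2}\qquad\text{and}\qquad g(n,\xi)=\epsilon_n^2+\epsilon_n\xi+\xi^2>0,
\]
and consider the following network with initial state $x_0=(1,0,0)$.
\begin{center}
\begin{tabular}{|c|l|c|c|c|}
\hline
$k$ & Reaction & $\beta_k$ & $\lambda_k(x,\xi)$ & $\zeta_k$\\ \hline
1 & $S_1\to S_2$ & 1 & $g(x_3,\xi)\,x_1$ & $(-1,1,0)$\\
2 & $S_2\to S_1$ & 1 & $g(x_3,\xi)\,x_2$ & $(1,-1,0)$\\
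3 & $S_1\to S_1+S_3$ & 0 & $x_1$ & $(0,0,1)$\\
4 & $S_2\to S_1+S_3$ & 0 & $x_2$ & $(1,-1,1)$\\ \hline
\end{tabular}
\end{center}
Here $\Gamma_1=\{1,2\}$, $\Gamma_2=\{3,4\}$, $\gamma_2=0$ and $\Pi_2x=(\frac{x_1+x_2}{2},\frac{x_1+x_2}{2},x_3)$. On $\cS$ we have $x_1+x_2=1$. Each fibre has two points, and the fast chain on it is ergodic with the uniform stationary distribution. The propensities and all their parameter derivatives are bounded on $\cS$, locally uniformly in $\xi$. Only reactions 3 and 4 add molecules, and their propensities are linear. So all the assumptions of \cite[Theorem 3.2]{GK} hold, as do \eqref{eq:weight} and parts (A)--(C) of Assumption \ref{ass}.

Take $\theta=0$, $t=1$ and the bounded output $f(x)=x_1-x_2$. Then $f_\xi=0$ for all $\xi$, so the right side of \eqref{eq:main} is $0$.

The number of $S_3$ molecules is a unit rate Poisson process. Let $Y$ be its value at time $1$, and let $\tau$ be the time elapsed since its last jump, with $\tau=1$ if there was none. At time $1-\tau$ the remaining molecule is in the form $S_1$, and afterwards it switches form at rate $Ng(Y,\xi)$. Hence $\E(f(X^N_\xi(1)))=\E(e^{-2Ng(Y,\xi)\tau})$, and the sensitivity at $\theta=0$ is
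\[
S^N=-\E\left(2N\epsilon_Y\tau\,e^{-2N\epsilon_Y^2\tau}\right).
\]
For $N\geq2$, choose $n$ with $4^{(n-1)^2}<N\leq4^{n^2}$, and keep only the event $\{Y=n\}$. On this event $N\epsilon_Y^2\tau\leq1$. Also $\E(\tau;Y=n)=e^{-1}/(n+1)!$. Therefore
\[
S^N\leq-2e^{-3}\,\frac{2^{2(n-1)^2-n^2}}{(n+1)!}\longrightarrow-\infty\quad\text{as }N\to\infty.
\]
For each $N$ there is a rarely visited fibre on which the fast chain has not yet relaxed, and on which its rates are very sensitive in relative terms. Part (D) excludes this behaviour.

\appendix
\section{Appendix.}

We prove Proposition \ref{prop:suff}. For case (ii) we need a perturbation bound that involves neither the time nor the mixing rate. For stationary distributions, bounds of this type are due to O'Cinneide \cite{OC}, and they follow from the Markov chain tree theorem as in \cite{OH}. We transfer them to finite times with a resolvent estimate, obtained by adapting the polygon argument of Dmitriev and Dynkin \cite{DD}.

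The tree theorem \cite{AT} states that the stationary distribution of an irreducible chain on $m$ states is $p_y/\sum_zp_z$. Here $p_y$ is the sum, over all spanning trees directed towards $y$, of the product of the $m-1$ rates along the edges.

\begin{lemma}\label{lem:relative}
Let $Q_\xi$ be generators on $m$ states, differentiable in $\xi\in U$, with $|\partial_\xi Q_\xi(x,y)|\leq LQ_\xi(x,y)$ for $x\neq y$. Then $\|\partial_\xi e^{sQ_\xi}\|_\infty\leq10^4m^7L$ for all $s\geq0$.
\end{lemma}

\begin{proof}
The hypothesis is preserved if we multiply $Q=Q_\xi$ by $s$, or add a positive constant to all the jump rates. By scaling and continuity we may therefore take $s=1$ and $Q$ irreducible, with $m\geq2$. Write $R(z)=(zI-Q)^{-1}$.

Let $\omega\neq0$ be real, and let $h$ be a complex vector with $\|h\|_\infty=1=h(x)$ for some $x$. As $h$ has only $m$ entries, there is $u\in[0,2\pi/|\omega|]$ such that $e^{i\omega u}$ makes an angle of at least $\pi/m$ with each nonzero entry. Since $e^{uQ}$ is stochastic, the real part of $e^{-i\omega u}(e^{uQ}h)(x)$ is at most $\cos(\pi/m)$. Thus
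\[
\frac{2}{m^2}\leq1-\cos\frac{\pi}{m}\leq\|e^{u(Q-i\omega I)}h-h\|_\infty\leq\frac{2\pi}{|\omega|}\|(Q-i\omega I)h\|_\infty.
\]
By homogeneity, $|\omega|\,\|h\|_\infty\leq\pi m^2\|(Q-i\omega I)h\|_\infty$ for every $h$. For $z=1+i\omega$ we have $\|R(z)\|_\infty\leq1$ and $(Q-i\omega I)R(z)=R(z)-I$. It follows that $|\omega|\,\|R(z)\|_\infty\leq2\pi m^2$, and so
\begin{align}\label{eq:res}
\|R(z)\|_\infty\leq7m^2/|z|\quad\text{whenever }\mathrm{Re}\,z=1.
\end{align}

For real $b>0$, row $x$ of $bR(b)$ is the stationary distribution of the chain with additional jumps to $x$ at rate $b$. The tree polynomials of this chain satisfy $|\partial_\xi p_y|\leq mLp_y$. Hence $\|\partial_\xi R(b)\|_\infty\leq2mL/b$.

Now let $\mathrm{Re}\,z=1$ and $b=|z|$. The matrix $D=I+(b-z)R(z)$ satisfies $R(z)=DR(b)=R(b)D$, and $\|D\|_\infty\leq15m^2$ by \eqref{eq:res}. So
\[
\partial_\xi R(z)=R(z)(\partial_\xi Q)R(z)=D\,(\partial_\xi R(b))\,D
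\]
has norm at most $450m^5L/|z|$, and $\partial_\xi(R(z)^2)$ has norm at most $6300m^7L/|z|^2$. Since $R(z)^2$ is the Laplace transform of $se^{sQ}$, we have
\[
e^Q=\frac{1}{2\pi}\int_{\R}e^{1+i\omega}R(1+i\omega)^2\,d\omega.
\]
Our bound is integrable and uniform in $\xi$, so we may differentiate under the integral. This gives $\|\partial_\xi e^Q\|_\infty\leq3150\,e\,m^7L\leq10^4m^7L$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:suff}.}
In case (ii), apply Lemma \ref{lem:relative} to the block of $F^N_\xi$ on the fibre of $x$, with $L=Cw(x)^r$, and integrate from $\theta$ to $\xi$.

In case (i) it suffices to treat one fibre. Use the notation $\exp(u_NQ^N_\xi)$ from the proof of Lemma \ref{lem:limits}. There are $\eta,C'>0$ and $N_1$ such that, for $|\xi-\theta|\leq\eta$, we have $\|Q^N_\xi-Q^N_\theta\|_\infty\leq C'|\xi-\theta|$ for all $N$, and $Q^N_\xi$ lies in the ball of Lemma \ref{lem:finite} around $\mathbb{C}^v_\theta$ for $N\geq N_1$. The maps $Q\mapsto e^{uQ}$ have a common Lipschitz constant on that ball, which settles $N\geq N_1$. For $N<N_1$ the time $u_N$ is bounded, and we use the inequality $\|e^{uQ}-e^{uQ'}\|_\infty\leq u\|Q-Q'\|_\infty$, valid for any two generators. For $|\xi-\theta|>\eta$ it is enough that the left side in (D) is at most $2$. \hfill$\Box$

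\end{document}
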